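# Boojums, hedgehogs and the critical angle for conical anchoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study minimizing harmonic maps from a three-dimensional droplet into $\mathbb S^2$ which make a prescribed angle $\alpha$ with the normal along the boundary. We classify the boundary defects for every $\alpha\in(0,\pi/2]$. There are two kinds, light and heavy, and the heavy kind is minimizing exactly when $\alpha$ is at least a universal angle $\alpha_c\in(53^\circ,74^\circ)$. Below $\alpha_c$, every droplet of spherical topology contains an interior hedgehog. Moreover, $\alpha_c$ is the only angle at which a hedgehog can detach from the surface.

## 1. Introduction

Volovik and Lavrentovich [VL83] varied the angle $\alpha$ between the molecules and the normal at the surface of a nematic drop. They saw two surface defects, or boojums, at $\alpha=\pi/2$, and one interior hedgehog at $\alpha=0$. The competition between boundary and interior defects in this experiment motivated the planar Ginzburg–Landau models of Alama, Bronsard and van Brussel [ABvB23] and of Alama, Bronsard and Golovaty [ABG20]. Here we study that competition in three dimensions and at all angles.

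Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain with boundary $\Gamma$ and outward normal $\nu$. For $\alpha\in(0,\pi/2]$, the *conical anchoring problem* is
$$\min\Big\{E(u):=\int_\Omega|\nabla u|^2\,dx\ :\ u\in H^1(\Omega;\mathbb S^2),\ u\cdot\nu=\cos\alpha\text{ on }\Gamma\Big\}.\tag{1.1}$$
Throughout, we write
$$\kappa=\cos\alpha,\qquad k=\sin\alpha,\qquad \lambda=e^{\ell}=\cot(\alpha/2),$$
so that $\kappa=\tanh\ell$.

Blowing up at a boundary point gives the half-space $H=\{x_3>0\}$, with the constraint $u_3=-\kappa$ on the *wall* $\partial H$. A *minimizer in $H$* minimizes $E$ in every half-ball $B_r^+$, subject to this constraint and to its own values on the curved boundary. A *minimizing cone* is a nonconstant $0$-homogeneous minimizer.

Let $\Pi(y)=(y_1+iy_2)/(1+y_3)$, and set $\zeta(x)=\Pi(x/|x|)$ and $w=\Pi(u)/\lambda$. The constraint becomes $|w|=1$. This circle divides the target into a large cap $\{|w|<1\}$ and a small cap $\{|w|>1\}$, of areas $2\pi(1\pm\kappa)$. Borrowing the names from [ABG20], we call
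$$w=e^{i\theta}\zeta\ \text{ a \emph{heavy boojum}},\qquad w=e^{i\theta}/\bar\zeta\ \text{ a \emph{light boojum}},$$
both of index $m=1$. Their complex conjugates are the boojums of index $m=-1$.

**Theorem 1.1.** *There is an angle $\alpha_c$, with $\frac7{25}\le\cos\alpha_c<\frac35$, such that:*

1. *for $0<\alpha<\alpha_c$, the minimizing cones are exactly the light boojums;*
2. *for $\alpha_c\le\alpha\le\pi/2$, they are exactly the light and the heavy boojums.*

By Brezis, Coron and Lieb [BCL86], interior singularities are hedgehogs of degree $\pm1$. Theorem 1.1 completes the list of defects, and it forces hedgehogs whatever the shape of the droplet.

**Theorem 1.2.** *A solution $u$ of (1.1) is continuous on $\overline\Omega$ except at finitely many points $p_i\in\Omega$ and $q_j\in\Gamma$. All tangent maps at $q_j$ are boojums of one kind and one index $m_j=\pm1$, and*
$$\sum_j m_j=\chi(\Gamma),\qquad \sum_i\deg(u,p_i)=\tfrac12\chi(\Gamma)-\sum_{q_j\ \mathrm{heavy}}m_j.\tag{1.2}$$
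*If $\alpha<\alpha_c$, no boojum is heavy. If in addition $\Gamma$ is a topological sphere, then $u$ has an odd number of hedgehogs.*

The next result identifies the angle at which a boojum can release a hedgehog.

**Theorem 1.3.**

1. *If $\alpha\ne\alpha_c$, a minimizer in $H$ with $\sup_r r^{-1}E(u;B_r^+)<\infty$ is constant or a translate of a boojum. If $\alpha=\alpha_c$, there is such a minimizer with an interior hedgehog.*
2. *For each compact $A\subset(0,\pi/2]\setminus\{\alpha_c\}$ there is $\delta=\delta(\Omega,A)>0$ such that every solution of (1.1) with $\alpha\in A$ satisfies $\operatorname{dist}(p_i,\Gamma)\ge\delta$, and $|q_j-q_{j'}|\ge\delta$ for $j\neq j'$.*

We do not compute $\alpha_c$ exactly. Nor do we decide which closed droplets select a heavy boojum when $\alpha>\alpha_c$.

The closest earlier work concerns $\alpha=\pi/2$. Bronsard, Colinet and Stantejsky [BCS25] proved regularity in the ball and singled out oblique angles for future study. Tai and Yu [TY26] treated general droplets and proved Theorem 1.1 at $\alpha=\pi/2$. There the two caps are congruent, so no transition is visible. The classification of minimizing $\frac12$-harmonic cones by Millot and Pegon [MP20] corresponds to maps into the small cap in the limit $\alpha\to0$. The boojum profiles are known in physics [RZ09], and (1.2) is a form of the conservation laws in [VL83].

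Our cones are holomorphic on each hemisphere, so excluding them requires large perturbations. The method of [BCL86], also followed in [MP20, TY26], collapses a cone by Möbius maps and averages over directions. We use it only for large degrees, and add two other constructions. One splits the defect by sliding its level sets, and the other emits hedgehogs. The threshold is sharp because the variation of the target metric with $\alpha$ can itself be calibrated.

Section 2 collects preliminary facts. Section 3 constructs the comparison maps, and Section 4 uses them to determine the winding of a minimizing cone. Section 5 gives the lower bounds and proves the three theorems. Section 6 treats the ball at small angles.

## 2. Basic Facts for Minimizers

Let $V$ be a tangent field on $\Gamma$ with nondegenerate zeros. Then $\kappa\nu+kV/|V|$ lies in $H^{1/2}(\Gamma;\mathbb S^2)$, and by [HL87] it has an $\mathbb S^2$-valued extension with controlled energy. Thus (1.1) has solutions, with energy bounded uniformly in $\alpha$.

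In $H$ we also use the variable $n=\Pi^{-1}(w)\in\mathbb S^2$. The constraint is then $n_3=0$, and
$$|\nabla u|^2=G_\kappa(n_3)|\nabla n|^2,\qquad G_\kappa(z)=\frac{k^2}{(1-\kappa z)^2}.\tag{2.1}$$

Near $q\in\Gamma$, flatten the boundary by a chart whose differential at $q$ is a rotation. Multiply $u$ by a smooth field of rotations which sends $\nu$ to $-e_3$. The resulting map $v$ satisfies the half-space constraint, and
$$E(v;B_r^+)\le(1+Cr)E(\tilde v;B_r^+)+Cr^2\tag{2.2}$$
for every competitor $\tilde v$ and all small $r$. Taking for $\tilde v$ the homogeneous extension gives
$$\frac{d}{dr}\Big(\frac{e^{Cr}}rE(v;B_r^+)+Cr\Big)\ge\frac1r\int_{\partial B_r\cap H}|\partial_rv|^2.\tag{2.3}$$
The constants depend only on $\Omega$.

Minimizers in half-balls are smooth up to the wall outside a discrete set, with derivative bounds wherever the scaled energy is small [HL89, DS89]. We need the following form of the standard compactness theory. See [DG94] for a fixed constraint and [Sch06, TY26] for constraints depending on position.

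**Proposition 2.1.** *Let $\alpha_j\to\alpha>0$. Let $v_j$ be flattened solutions of (1.1), blown up at scales $r_j\to0$, or minimizers in half-balls with locally bounded energy. A subsequence converges strongly in $H^1_{loc}$ to a minimizer, and locally uniformly away from the singular set of the limit. Limits of singular points are singular.*

*Proof.* We adapt Luckhaus' argument for almost minimizers [Luc88]. His lemma joins two maps $n_0,n_1$ on a sphere, sufficiently close in $L^2$, across a shell of thickness $\delta$. The energy used is at most
$$C\delta\int\big(|\nabla n_0|^2+|\nabla n_1|^2+\delta^{-2}|n_0-n_1|^2\big).$$
On a hemisphere, choose by Fubini's theorem a grid of size $\delta$ whose edges off the equator carry at most $C/\delta$ times these integrals. Interpolate linearly over those edges. Extend homogeneously in each prism, using the center of its wall face as the vertex whenever it has one. The resulting map is uniformly close to $\mathbb S^2$, and its third component vanishes on the wall. Normalizing it gives the lemma with our constraint.

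With (2.2), this gives strong convergence and minimality of limits. For small energies, the same argument applies after subtracting a point of the equator and dividing by the square root of the energy. The limit is then a pair of harmonic functions, with a Neumann and a Dirichlet condition respectively. Hence, for a fixed $\vartheta\in(0,1)$, the quantity $e(r)=r^{-1}E(v;B_r^+)$ satisfies $e(\vartheta r)\le\frac12e(r)+Cr$ whenever it is small. Iterating and using the interior theory [SU82] gives uniform Hölder bounds where the scaled energy is small. The remaining assertions follow. ∎

By (2.3), tangent maps at a boundary singularity are minimizing cones. They are smooth away from the origin, so the singular points of $u$ are isolated.

**Lemma 2.2.** *Up to complex conjugation, a minimizing cone is $w=R(\zeta)$ with $R=B/\tilde B$, where $B,\tilde B$ are Blaschke products of degrees $d,d'$ without common zeros. Its energy in $B_1^+$ is*
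$$\Theta=4\pi\big(d(1+\kappa)+d'(1-\kappa)\big).$$
*If $d+d'=1$, the cone is a boojum.*

*Proof.* The restriction $\varphi$ to $\mathbb S^2_+$ is harmonic, and its normal and tangential derivatives are orthogonal on the equator. The holomorphic function $\zeta^2\varphi_\zeta\cdot\varphi_\zeta$ is therefore real on $|\zeta|=1$. It vanishes at $0$, hence everywhere. So $\varphi$ is holomorphic or antiholomorphic, and $|R|=1$ on the circle gives the stated form. By the argument principle, $R$ covers the large cap $d$ times and the small cap $d'$ times. This gives $\Theta$.

Inner variations parallel to the wall give $\int_{\mathbb S^2_+}\omega_j|\nabla\varphi|^2d\omega=0$ for $j=1,2$. Suppose $d+d'=1$, and let $D$ be the hyperbolic distance in the disc from the zero or pole $a$ of $R$. The energy density with respect to hyperbolic area is $2k^2(\cosh D\mp\kappa)^{-2}$, which decreases strictly in $D$. If $a\ne0$, reflection in the diameter orthogonal to $a$ shows that the moment in the direction of $a$ is positive. Thus $a=0$. ∎

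Let $\mathbb P$ be normalized area on $\mathbb S^2_+$, and let $\mathbb E$ be the corresponding mean. The next proof is Talenti's level set argument [Tal76].

**Lemma 2.3.** *If $d\ge1$ and $\tau>0$, then $\mathbb P(\log|R|<-\tau)\le P_d(\tau):=1-\tanh(\tau/d)$.*

*Proof.* We have $|R|\ge|B|$. Let $a(t)$ be the area of $\{\log|B|<t\}$. The flux of $\nabla\log|B|$ through each level is $2\pi d$. Cauchy–Schwarz and the isoperimetric inequality give $2\pi d\,a'\ge a(4\pi-a)$. Integrate back from $a(0)=2\pi$. ∎

## 3. Comparison Maps and Their Energies

In Sections 3 and 4, $R$ denotes a minimizing cone. We use two kinds of conformal coordinates on the target, in which the metric is $g(T,\Phi)(dT^2+d\Phi^2)$.

The *horizontal coordinates* depend on a unit complex number $p$:
$$e^{T+i\Phi}=\frac{1+\bar pw}{1-\bar pw},\qquad g=\frac{k^2}{(\cosh T-\kappa\cos\Phi)^2}.$$
Here $n\cdot p=\tanh T$ and $n_3=\cos\Phi/\cosh T$. The constraint is $\cos\Phi=0$.

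The *vertical coordinates* are $e^{T+i\Phi}=w$, with $g=\operatorname{sech}^2(T+\ell)$. The constraint is $T=0$.

We write $T_0,\Phi_0$ for the coordinates of the cone.

**Lemma 3.1.** *Let $U(r,T)\in[0,\infty]$ be such that $e^{-U}$ is locally Lipschitz and $U\to0$ uniformly as $r\to\infty$. Assume that $U(r,\cdot)$ is bounded for $r>1$, and that $T+U\to+\infty$ as $T\to-\infty$ for $r<1$. In vertical coordinates, assume also that $U=0$ for $T\ge0$. Then, with $U=U(|x|,T_0)$,*
$$\mathcal C:=\int_Hg(T_0+U,\Phi_0)|\nabla U|^2\,dx\ \ge\ \begin{cases}\Theta&\text{in horizontal coordinates,}\\ 8\pi d&\text{in vertical coordinates.}\end{cases}$$
*The integrand is taken to be zero where $U=\infty$.*

*Proof.* Assume $\mathcal C<\infty$, and compare with the map whose coordinates are $(T_0+U,\Phi_0)$. It satisfies the constraint and is locally Lipschitz off finitely many rays. Let $N\in\{d,d'\}$ be the covering multiplicity of $R$. By conformal invariance, the angular energy on the hemisphere of radius $r$ is
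$$\iint N\,g(T+U,\Phi)\big[U_T^2+2(1+U_T)\big]\,dT\,d\Phi .$$
The second term is an exact derivative in $T$. It contributes $\Theta$ for $r>1$. For $r<1$ it contributes $0$ in the horizontal case and $\Theta-8\pi d$ in the vertical case. The first term and the radial energy together make up $\mathcal C$.

This proves the lemma when $U$ vanishes for large $r$. In general, apply that case to $(U-\varepsilon)_+$ and let $\varepsilon\to0$, using that $\partial_T\log g$ is bounded. ∎

### Sliding

Set $W_j=\int_{-\pi/2}^{\pi/2}\cos^j\Phi\,d\Phi$ and
$$I(b)=\int_{-\pi/2}^{\pi/2}\frac{d\Phi}{(1-b\cos\Phi)^2}=\sum_{j\ge0}(j+1)W_jb^j=2\,\frac{\arccos(-b)+b\sqrt{1-b^2}}{(1-b^2)^{3/2}}.$$

**Proposition 3.2.** *For $0<\gamma\le1$ and every $p$, in horizontal coordinates,*
$$4\,\mathbb E f_\gamma(T_0,\Phi_0)\ge dK_++d'K_-,\tag{3.1}$$
*where*
$$f_\gamma=\frac{\cosh\gamma T}{\gamma}\int_T^\infty\frac{\operatorname{sech}\gamma S\,dS}{(\cosh S-\kappa\cos\Phi)^2},\qquad K_\pm=\int_{\mathbb R}\frac{I(\pm\kappa\operatorname{sech}S)}{\cosh^2S\,\cosh\gamma S}\,dS.$$

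*Proof.* Define $S=T+U$ by
$$\sinh\gamma S=\sinh\gamma T+r^{-1}\cosh\gamma T.$$
When $\gamma=1$ and $R=\zeta$, this translates the boojum along the wall. The hypotheses of Lemma 3.1 hold. Since $r^2|S_r|=\cosh\gamma T/(\gamma\cosh\gamma S)$, the radial part of $\mathcal C$ is $2\pi k^2\,\mathbb Ef_\gamma$.

For the angular part, use $S$ in place of $r$. We have
$$U_T=\frac{1-\cosh\gamma(S-T)}{\cosh\gamma T\cosh\gamma S},\qquad U_T^2\Big|\frac{\partial r}{\partial S}\Big|=\frac{\gamma}{\cosh^2\frac\gamma2(S+T)}-\frac{\gamma}{\cosh\gamma T\cosh\gamma S}.$$
Integrating the last expression over $T<S$ gives $2-\frac\pi2\operatorname{sech}\gamma S$ plus an odd function of $S$. As $g$ is even in $S$, the angular part is $\Theta-\frac\pi2k^2(dK_++d'K_-)$. Now use $\mathcal C\ge\Theta$. ∎

### Emitting hedgehogs

Let $\rho=(x_1^2+x_2^2)^{1/2}$ and $\tau(x)=-\log|\zeta|=\operatorname{arsinh}(x_3/\rho)$. This function is harmonic off the axis, and so is
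$$t(x)=\tau(x)-\tau(x-e_3)-\tau(x+e_3).$$
The map $w=e^t\zeta/|\zeta|$ has a light boojum at $0$ and a hedgehog at $e_3$. It approaches the heavy boojum at infinity, since $U_1=t+\tau$ is $O(r^{-2})$ with gradient $O(r^{-3})$.

Write $t=\tau-2\eta$. The identities $\sinh\tau(x\pm e_3)=\sinh\tau\pm1/\rho$ give
$$\frac1r=\mu\coth\eta,\qquad\mu=\Big(1-\frac{\cosh^2\eta}{\cosh^2\tau}\Big)^{1/2},\qquad 0<\eta<\tau.\tag{3.2}$$
Thus $t$ decreases from $\tau$ to $-\tau$ along each ray, and we may regard $r$ as a function of $(t,\tau)$. Define
$$Q(t)=2\log2-\int_{|t|}^\infty\big(r(t,\tau)-1\big)\,d\tau .$$

**Lemma 3.3.** *For $t>0$ we have $Q\le4\log2$. For $t<0$ and $s=e^{2t}$,*
$$0\le\tfrac83s-Q\le\tfrac{16}{15}s^2,\qquad\frac{dQ}{ds}\le\frac{8}{3\sqrt{1-s^2}}.$$
*For fixed $t$, the function $r^2/|r_t|$ is nondecreasing in $\tau$.*

*Proof.* For $t>0$ we have $\tanh\eta\le r\le1$, which gives the first bound.

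For $t<0$, substitute $v=e^{-(\tau+t)}$. Then $r=F/\sqrt{1-v}$, where
$$F=\frac{F_1}{\sqrt{1-s^2v^3}},\qquad F_1=\frac{(1-sv)(1+sv^2)}{1+sv}=1-s(2v-v^2)+\frac{2s^2v^2(1-v)}{1+sv}.$$
Hence $Q=\int_0^1(1-F)\frac{dv}{v\sqrt{1-v}}$. Since $0\le F_1\le1-s^2v^3$, we have $0\le F-F_1\le s^2v^3/2$. Also $-\partial_sF\le(2v-v^2)/\sqrt{1-s^2}$. Integration gives the bounds for $t<0$.

Finally, $r^2/|r_t|=2/Y$ with $Y=\mu/\sinh^2\eta+1/\mu-\mu$. Put $a=\tanh\tau$ and $b=\tanh\eta$. Differentiating in $\tau$ at fixed $t$ gives
$$\dot\mu=\frac{(1-\mu^2)(2a-b)}{2\mu},\qquad\dot Y\le\dot\mu\Big(\frac1{\sinh^2\eta}-\frac1{\mu^2}\Big)-\frac{\mu}{b\sinh^2\eta}.$$
The last expression is nonpositive when $(1-a^2)(2a-b)b\,(a^2-2b^2)\le2(a^2-b^2)^2$. This holds because $0<(2a-b)b\le a^2$ and $a^2(a^2-2b^2)\le(a^2-b^2)^2$. ∎

**Proposition 3.4.** *If $d\ge1$, then $\lambda<\lambda_d$, where $\lambda_1=2$, $\lambda_2=3.5$, $\lambda_3=5.8$, and $\lambda_d=2^d$ for $d\ge4$.*

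*Proof.* Use vertical coordinates. Put $h(t)=g(d\,t)$ and $h_\pm=\int_{\pm t>0}h$.

*Step 1: the model integral.* Apply Green's formula in $B_L^+$ to the function $\int_0^{t(x)}h$, which vanishes on the wall. Each logarithmic singularity on the axis has flux $2\pi$ per unit length. Up to $o(1)$ as $L\to\infty$,
$$\int h(t)|\nabla t|^2=2\pi\big(h_++(L-1)h_-\big),\qquad\int h(t)\nabla t\cdot\nabla\tau=2\pi\big(h_+-(L-1)h_-\big).$$
Next, $|\nabla\tau|^2dx=2\pi\,dr\,d\tau$, and $\int_0^\infty(h(t)-h(-\tau))\,dr=\int_{-\tau}^\tau h'(t)\,r\,dt$. Therefore
$$\int h(t)|\nabla\tau|^2=2\pi\Big(Lh_-+h_+-h_--\int h'Q\Big)+o(1).$$
Combining the three identities,
$$\int_Hh(t)|\nabla U_1|^2=8\pi h_+-2\pi\int h'Q.\tag{3.3}$$

*Step 2: transfer to the cone.* Regard $U_1$ as a function of $(r,\tau)$. Set $U(r,T)=d\,U_1(r,-T/d)$ for $T<0$, and $U=0$ otherwise. The angular part of $\mathcal C$ is $d^2$ times that of (3.3).

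The radial part of (3.3) along a ray is $\int_{-\tau}^\tau h\,r^2|r_t|^{-1}dt$, which is nondecreasing in $\tau$ by Lemma 3.3. By Lemma 2.3, $-T_0/d$ is stochastically smaller than $\tau$. So the radial part of $\mathcal C$ is at most $d^2$ times that of (3.3). Lemma 3.1 now yields
$$4\kappa\le J:=-d\int_{\mathbb R}g'(y)\,Q(y/d)\,dy.\tag{3.4}$$

*Step 3: $d\le3$.* Let $\bar Q=\frac83e^{2t}$ for $t<0$ and $\bar Q=4\log2$ for $t>0$. Write $Q=\bar Q-(\bar Q-Q)$ and integrate the first part by parts. The jump of $\bar Q$ is less than $0.106$.

The second part contributes positively only on $y<-\ell$, where $g'>0$. There we use Lemma 3.3 and $\int_{-\infty}^0(\operatorname{sech}^2y)'e^y\,dy=2-\frac\pi2$. We obtain
$$J\le X+0.106\,dk^2+0.46\,d\lambda^{-4/d},\qquad X=\tfrac{16}3\int_{-\infty}^0g(y)e^{2y/d}dy.$$
Put $\beta(q)=\int_{\mathbb R}e^{2qy}\operatorname{sech}^2y\,dy=2\pi q/\sin\pi q$. At $\lambda=\lambda_d$ we find the following values, where the last row uses $g(y)\ge k^2e^{-2y}$ for $y>0$.

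| $d$ | $X$ | $J$ | $4\kappa$ |
|---|---|---|---|
| 1 | $\frac83(\log5-\frac45)<2.16$ | $<2.26$ | $2.4$ |
| 2 | $\frac{16}{3\lambda}(2\arctan\lambda-k)<3.14$ | $<3.28$ | $>3.39$ |
| 3 | $\le\frac{16}3\beta(\frac13)\lambda^{-2/3}-4k^2<3.55$ | $<3.72$ | $>3.76$ |

We have $\partial_\ell X=\frac{16}3k^2-\frac2dX$, and the numerical bounds for $X$ exceed $\frac83dk^2$ for all $\lambda\ge\lambda_d$. These bounds therefore persist as $\lambda$ increases, and (3.4) fails for $\lambda\ge\lambda_d$.

*Step 4: $d\ge4$.* Suppose $\lambda\ge2^d$, so that $s_0=\lambda^{-2/d}\le\frac14$. Let $\hat Q=\frac83(s+\frac12s^3)$, with $s=e^{2t}$ for all real $t$. By Lemma 3.3, $\hat Q-Q$ is nondecreasing for $s\le\sqrt3/2$. It is less than $0.09$ at $s_0$ and greater than $0.4$ for $s\ge\sqrt3/2$.

Since $g'$ changes from positive to negative at $s=s_0$ and has integral zero, replacing $Q$ by $\hat Q$ can only increase $J$. Thus
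$$J\le\tfrac{16}3\Big(\tfrac14\beta(\tfrac14)+\tfrac3{128}\beta(\tfrac34)\Big)<3.8<4\kappa,$$
contradicting (3.4). ∎

### Collapsing

**Proposition 3.5.** *If $d\ge4$ and $\lambda\ge5.8$, then $\lambda\ge2^d$.*

*Proof.* Use horizontal coordinates. Let $\delta=1/(4\lambda)$ and $\psi(y)=\delta+\sinh(y/2)$. Then
$$Z:=\int_0^\infty\frac{dy}{\psi}=2\,\frac{\operatorname{arsinh}\delta+\operatorname{arsinh}(1/\delta)}{\sqrt{1+\delta^2}}\le2(\ell+2.13).$$
Take $U=\infty$ for $r\le1$, and define $U(r)$ by $\int_0^Udy/\psi=Z/r$ for $r>1$. Averaging Lemma 3.1 over $p$ gives
$$4\pi d(1+\kappa)\le2\pi Z\;\mathbb E\int_0^\infty\bar g\,\psi\,dy,\tag{3.5}$$
where $\bar g(y)$ is the mean over $p$ of $g(T_0+y,\Phi_0)$.

We bound the integral at each point. It suffices to treat $z=n_3>0$, since changing the sign of $n_3$ then decreases $g$. Put $c=\cosh y$, $A=c-\kappa z$ and
$$\Delta=A^2-(1-z^2)\sinh^2y=(cz-\kappa)^2+k^2(1-z^2).$$
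Elementary integration gives
$$\bar g=\frac{k^2}{2\pi}\int_0^{2\pi}\frac{z^2+(1-z^2)\sin^2\phi}{(A+\sqrt{1-z^2}\sinh y\cos\phi)^2}\,d\phi=\frac{k^2z^2A}{\Delta^{3/2}}+\frac{k^2}{\sinh^2y}\Big(\frac A{\sqrt\Delta}-1\Big).$$
The first term equals $\partial_c[(\kappa cz-1)/\sqrt\Delta]$, so its integral against $\sinh y$ is $1+\kappa$. The second is at most $k/\sinh y$, because $\Delta\ge k^2(1-z^2)$. Pairing $p$ with $-p$ also gives
$$\int_0^\infty\bar g\,dy\le\int_0^\infty\frac{k^2\,dT}{(1-\kappa+T^2/2)^2}=\frac\pi4(1+\kappa)\sqrt{1+\lambda^2}.$$
Using $\sinh(y/2)\le\frac12\sinh y$ for the first term, we get $\int\bar g\psi\le\frac12(1+\kappa)(1.4+\pi/\lambda)$. So (3.5) gives
$$d\le\tfrac12(\ell+2.13)(1.4+\pi e^{-\ell}).$$
The right side is convex in $\ell$, has slope at most $0.7$, and is less than $4$ at both $\lambda=5.8$ and $\lambda=16$. Hence $\lambda>16$ and $d\le4+0.7(\ell-\log16)\le\ell/\log2$. ∎

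## 4. Windings of Boundary Defects

**Proposition 4.1.** *A minimizing cone has $d+d'=1$. If $\kappa\ge\frac35$, then $d=0$.*

*Proof.* **The case $d=0$.** Take $\gamma=1$ in (3.1). On the strip $|\Phi-\pi|<\pi/2$, put $a=-\kappa\cos\Phi\ge0$ and $h=(\cosh T+a)^{-2}$. Then
$$\partial_Tf_1=\sinh T\int_T^\infty h\operatorname{sech}S\,dS-h\le0,\qquad\partial_T^2f_1=f_1+h\tanh T\,\frac{\cosh T-a}{\cosh T+a}.$$
The first inequality holds because $h$ decreases for $T>0$ and $\sinh T\int_T^\infty\operatorname{sech}S\,dS\le1$. For $T<0$, integrating only over $(T,-T)$ gives $f_1\ge2|T|h$. So $\partial_T^2f_1\ge0$ everywhere. Since $a$ is concave in $\Phi$, the function $f_1$ is also convex in $\Phi$. Thus $f_1$ is subharmonic.

Choose $p$ so that, at $\zeta=0$, we have $\Phi_0=\pi$ and $T_0=c\ge0$. The function $T_0-c+i(\Phi_0-\pi)$ is subordinate to $\log\frac{1+\zeta}{1-\zeta}$. Littlewood's subordination theorem [Dur70] says that subordination does not increase the circular means of a subharmonic function. Therefore
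$$4\,\mathbb Ef_1(T_0,\Phi_0)\le4\,\mathbb Ef_1(T_0-c,\Phi_0)\le\frac2\pi\iint f_1\operatorname{sech}^2T\,dT\,d\Phi=K_-.$$
Now (3.1) gives $d'\le1$.

**The case $d\ge1$.** Propositions 3.4 and 3.5 leave the ranges
$$d=1,\ \kappa<\tfrac35;\qquad d=2,\ \kappa<\tfrac{45}{53};\qquad d\ge3,\ \kappa<\tfrac{408}{433}.\tag{4.1}$$
Fix $\gamma<1$. Let $M(b)$ be the mean of $\cosh(\gamma T_0)(1-b\cos\Phi_0)^{-2}$ over $p$ and over $\mathbb S^2_+$. Averaging (3.1), with $p$ paired with $-p$, gives
$$\int_{\mathbb R}\Big[M(b)-\frac\gamma2\big(dI(b)+d'I(-b)\big)\Big]_{b=\kappa\operatorname{sech}S}\frac{dS}{\cosh^2S\,\cosh\gamma S}\ge0.\tag{4.2}$$
We show that the bracket is negative for all $b\in[0,\kappa]$ when $d+d'\ge2$.

*A bound for $M$.* Put $a=|\cos\Phi|$ and $C(b)=\max\{\sec\frac{\pi\gamma}2,\,1+2b\}$. Since $\cos(\gamma\arccos a)$ is concave in $a$,
$$(1-b\cos\Phi)^{-2}\le C(b)\cos(\gamma\arccos a)+\mathbf 1_{\{n_3>0\}}\sum_{j\ge2}(j+1)b^ja^j.$$
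The function $\cosh(\gamma T)\cos(\gamma\arccos a)$ is harmonic on each cap and equals $1$ at its center. Its mean over $p$ is therefore $1$.

At height $n_3=z>0$, the mean of $a^j\cosh\gamma T$ over $p$ is
$$\varphi_j(z)=\frac{z^j}{2\pi}\int_0^{2\pi}\frac{d\phi}{(z^2\cos^2\phi+\sin^2\phi)^{\frac{j+\gamma}2}}=\frac{z^{1-\gamma}}{2\pi}\int_0^{2\pi}(\cos^2\theta+z^2\sin^2\theta)^{\frac{j+\gamma}2-1}d\theta,$$
where $\tan\phi=z\tan\theta$. For $j\ge2$, this increases from $0$ to $1$. Integrating in the coordinates $T,\Phi$ gives
$$\int_0^1\varphi_j\,dz=qW_j,\qquad q=\frac{\gamma}{2\sin(\pi\gamma/2)}.$$

Suppose $P_d\le A+A'P_1$. Then Lemma 2.3 gives $\mathbb P(n_3>z)\le A+A'(1-z)$. Integrating against $d\varphi_j$, we get
$$M(b)\le C(b)+A\,L(b)+A'q\,\tilde I(b),\tag{4.3}$$
where $L=(1-b)^{-2}-1-2b$ and $\tilde I=I-\pi-4b$.

*The case $d=1$, $d'\ge1$.* Take $\gamma=0.69$, for which $\sec\frac{\pi\gamma}2<2.14$ and $q<0.3904$. Take $A=0$ and $A'=1$. Let $I_e$ be the even part of $\tilde I$. Each odd term of $\tilde I$ is at most $bW_3/W_4=32b/(9\pi)$ times the preceding term. Since $b\le\frac35$, this gives $\tilde I\le1.68\,I_e$.

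The bracket in (4.2) is therefore at most $C(b)-2.167-0.034\,I_e$. For $b\le0.58$ this is negative because $C\le2.16$. For $0.58\le b\le0.6$ it is negative because $C\le2.2$ and $I_e\ge\frac32\pi b^2>1.5$.

*The case $d=2$.* Keep $\gamma=0.69$. With $y=\tanh(\tau/2)$,
$$P_2-\tfrac34P_1=\tfrac14-y+\frac{3y}{2(1+y^2)}<0.369,$$
the maximum being at $y^2=(\sqrt{57}-7)/4$. Since $C(b)\le2.14+0.86b$, it suffices to show that
$$\Xi_2(b):=0.027+1.9\,b+0.397\,\tilde I(b)-0.369\,L(b)>0.$$
The numbers $W_j$ decrease, so the Taylor coefficients of $\Xi_2$ change sign once, from positive to negative. It is thus enough to check the right endpoint in (4.1). At $b=\frac{45}{53}$ we have $\tilde I>34.6$ and $L<41.2$, so $\Xi_2>0.17$.

*The case $d\ge3$.* Take $\gamma=\frac56$, for which $C<3.864$ and $\frac34q<0.324$. With $y=\tanh(\tau/3)$,
$$P_3-\tfrac34P_1=\tfrac14-y+\frac{3(3y+y^3)}{4(1+3y^2)}\le\tfrac12,$$
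the maximum being at $y=\frac13$. Since $\partial_dP_d\le1/(2d)$, we may take $A=d/6$ and $A'=\frac34$. The inequality needed for $d$ then follows from the one for $d=3$, multiplied by $d/3$. For $d=3$ it suffices that
$$\Xi_3(b):=0.06+5b+0.926\,\tilde I(b)-0.5\,L(b)>0.$$
The coefficients again change sign once. At $b=\frac{408}{433}$ we have $\tilde I>159$ and $L<297.1$, so $\Xi_3>3$.

Only $d=1$, $d'=0$, $\kappa<\frac35$ remains. ∎

## 5. Lower Bounds for the Energy and the Critical Angle

The next lemma is a weighted, free boundary version of the Jacobian bounds in [BCL86, Lin87].

**Lemma 5.1.** *Let $G\ge0$ be smooth on $[-1,1]$, and suppose*
$$\sigma(G):=\int_0^1zG\,dz\Big/\int_{-1}^0G\,dz\le1.$$
*If $n\in H^1(B_1^+;\mathbb S^2)$ equals $x$ on $\mathbb S^2_+$ and has $n_3=0$ on the wall, then*
$$\mathcal E_G(n):=\int_{B_1^+}G(n_3)|\nabla n|^2-4\pi\int_0^1G\ \ge\ (1-\sigma)\int_{\{n_3<0\}}G(n_3)|\nabla n|^2.$$
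*Also $\mathcal E_G(x/|x|)=0$.*

*Proof.* Define $c(y)=y$ for $y_3>0$ and $c(y)=-\sigma e_3$ for $y_3<0$. Let
$$\mathcal G(z)=\int_0^{\max(z,0)}G,\qquad f(z)=\frac1{1-z^2}\int_z^1c_3G.$$
Both functions are Lipschitz, the second by the choice of $\sigma$. If $dA$ is the area form of $\mathbb S^2$, then
$$c_1G\,dA=dy_2\wedge d\mathcal G,\qquad c_2G\,dA=d\mathcal G\wedge dy_1,\qquad c_3G\,dA=d(fy_1)\wedge dy_2-d(fy_2)\wedge dy_1.$$

Define $D(n)$ by $D_i\,dx=dx_i\wedge n^*dA$, so that $|D|\le\frac12|\nabla n|^2$. The identities above express $G\,c\cdot D$ as a sum of Jacobians of $H^1$ functions. Extend $\mathcal G(n_3)$ to $B_1$ by zero, and extend the other functions evenly. The integral of each Jacobian depends only on the traces on $\partial B_1$. Hence $\int_{B_1^+}G\,c\cdot D$ equals its value for $x/|x|$, which is $2\pi\int_0^1G$. Now use $2c\cdot D\le|c||\nabla n|^2$. ∎

**Proof of Theorem 1.1.** By Proposition 4.1 and Lemma 2.2, every minimizing cone is a boojum. Light boojums are minimizing: reflect $n_3$ and apply Lemma 5.1 to the nonincreasing weight $G_\kappa(-z)$.

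Let $\mathcal K$ be the set of $\kappa$ for which the heavy boojum is minimizing. It is closed, and it is contained in $[0,\frac35)$ by Proposition 4.1. It contains $\kappa=\frac7{25}$ by Lemma 5.1, since at that value
$$\int_0^1\frac{z\,dz}{(1-\kappa z)^2}=\frac1{\kappa(1-\kappa)}+\frac{\log(1-\kappa)}{\kappa^2}<0.771<\frac1{1+\kappa}.$$

It remains to prove that $\mathcal K$ is an interval containing $0$. Use the proportional weights $\tilde G_\kappa=(1-\kappa)^2/(1-\kappa z)^2$. For $0\le\kappa<\kappa'\le\frac35$,
$$\tilde G_\kappa=\tilde G_{\kappa'}+h,\qquad h=\int_\kappa^{\kappa'}2(1-s)h_s\,ds,\qquad h_s(z)=\frac{1-z}{(1-sz)^3}.\tag{5.1}$$
We compute
$$\int_0^1zh_s\,dz=\frac1{s^3}\Big(\frac{s(2-s)}{2(1-s)}+\log(1-s)\Big),\qquad\int_{-1}^0h_s\,dz=\frac{3+s}{2(1+s)^2}.$$
The first integral increases with $s$ and the second decreases. At $s=\frac35$ the first is below $0.62$ and the second is above $0.70$. Hence $\sigma(h)<1$, and $\mathcal E_h\ge0$.

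Since $\mathcal E_G$ is linear in $G$, it follows that $\kappa'\in\mathcal K$ implies $\kappa\in\mathcal K$. Thus $\mathcal K=[0,\kappa_c]$, and we set $\alpha_c=\arccos\kappa_c$. ∎

**Proof of Theorem 1.2.** Finiteness was shown in Section 2. The set of tangent maps at a point is connected, and the boojums form four disjoint circles. So the kind and the index are well defined. The first identity in (1.2) is the Poincaré–Hopf theorem for the tangent field $u-\kappa\nu$.

Remove small half-balls around the $q_j$ to obtain $\Omega'$, and extend $\nu$ to a neighborhood of $\Gamma$. On $\partial\Omega'$ we have $\deg u=\sum_i\deg(u,p_i)$ and $\deg\nu=\frac12\chi(\Gamma)$. Their difference is the algebraic number of points where $u=-\nu$. There are none on $\Gamma$ or near a light boojum. The hemisphere around a heavy boojum contributes $-m_j$, since the outward normal of $\Omega'$ there points towards $q_j$. This proves (1.2), and the rest follows from Theorem 1.1. ∎

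**Proof of Theorem 1.3.** *Rigidity for $\alpha\ne\alpha_c$.* Let $u$ be nonconstant. The density $\Theta(r)=r^{-1}E(u;B_r^+)$ increases to a limit $\Theta_\infty>0$. Every blow-down of $u$ is a boojum, with smooth convergence on half-annuli. The trace of $u$ on a large circle in the wall therefore has winding number $\pm1$. So $u$ has a singular point on the wall, which we take as the origin.

If $\Theta(0+)=\Theta_\infty$, then $u$ is a cone, as in [AL88]. Otherwise the origin is light, the blow-downs are heavy, and $0<\kappa<\kappa_c$. We rule this out.

Write $\varphi_r=u(r\,\cdot)$ on $\mathbb S^2_+$. Stationarity gives
$$\Theta(r)=\|\nabla\varphi_r\|_2^2-\|r\partial_r\varphi_r\|_2^2,\qquad r\Theta'(r)=2\|r\partial_r\varphi_r\|_2^2.$$
For large $r$, the map $\varphi_r$ has the signed area of a heavy boojum, so $\|\nabla\varphi_r\|_2^2\ge\Theta_\infty$. Hence $\Theta_\infty-\Theta\le\frac12r\Theta'$, which gives $\Theta_\infty-\Theta\le Cr^{-2}$.

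Summing over dyadic intervals shows that $\varphi_r$ converges in $L^2$, at rate $r^{-1}$, to a heavy boojum. We may assume it is $n=x/|x|$. Interpolation with the higher derivative bounds gives the rate $r^{-3/4}$ in $C^1$.

Join $n$ to $x/|x|$ across $B_{2r}^+\setminus B_r^+$ by normalized linear interpolation. The boojum is critical for the energy on $\mathbb S^2_+$, so the error is quadratic. Since $\Theta(r)\le\Theta_\infty$, the new map has energy at most $2r\Theta_\infty+Cr^{-1/2}$. Now use (5.1) with $\kappa'=\kappa_c$, and Lemma 5.1 scaled to $B_{2r}^+$:
$$(1-\sigma(h))\int_{B_r^+\cap\{n_3<0\}}h(n_3)|\nabla n|^2\le Cr^{-1/2}.$$
Letting $r\to\infty$ gives $n_3\ge0$ everywhere. This contradicts the light boojum at the origin.

*Existence at $\alpha_c$.* At $\kappa_c$, the heavy boojum is the only minimizer in $B_1^+$ with its boundary values. Indeed, any other one, extended by the boojum, would minimize in $B_2^+$. It would then coincide with the boojum, by analyticity off the singular set.

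Let $\kappa_j\downarrow\kappa_c$, and let $n_j$ minimize in $B_1^+$ with $n_j=x$ on $\mathbb S^2_+$. Then $n_j\to x/|x|$, uniformly on the hemisphere of radius $\frac12$. All boojums of $n_j$ are light. Counting preimages of $e_3$, as in the proof of (1.2), shows that $n_j$ has a hedgehog $p_j\in B_{1/2}^+$. By Proposition 2.1, $p_j\to0$.

Blow up about the projection of $p_j$ on the wall, at the scale of its height. The densities are bounded by monotonicity, and the limit is a minimizer in $H$ which is singular at $e_3$.

*Separation.* If part 2 failed, we could blow up at the scale of the offending distance. Proposition 2.1 and (2.3) would give a minimizer in $H$ with bounded density and angle in $A$. It would have an interior singularity or two wall singularities, contradicting part 1. ∎

## 6. Defect Locations in the Ball when $\alpha$ is Small

In the unit ball, a hedgehog is present for every $\alpha<\alpha_c$. We finish by showing that it approaches the center, as in the final state of [VL83].

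**Proposition 6.1.** *Let $\Omega=B_1$. For small $\alpha$, every solution $u_\alpha$ of (1.1) has exactly one hedgehog. It has degree $1$ and tends to $0$ as $\alpha\to0$.*

*Proof.* Choose $V\in H^1\cap L^\infty$ orthogonal to $x$, vanishing near $0$, with $|V|=1$ on $\Gamma$. Normalizing $x/|x|+V\tan\alpha$ gives an admissible map of energy $8\pi+o(1)$. By [BCL86], $x/|x|$ is the unique minimizer with boundary values $x$, and its energy is $8\pi$. So $u_\alpha\to x/|x|$ strongly in $H^1$.

At a small fixed radius, the scaled energy of $u_\alpha$ is therefore small at every point of $\Gamma$. By (2.3), whose constants do not depend on $\alpha$, it stays small at all smaller radii. A hedgehog at distance $r$ from $\Gamma$ carries energy at least $8\pi r$ within distance $2r$ of a boundary point. Hence a fixed collar of $\Gamma$ contains no hedgehog.

By interior regularity, all hedgehogs tend to $0$. By [AL88], any two are separated by a universal multiple of their distance to $\Gamma$, so there is at most one. Theorem 1.2 gives its existence and its degree. ∎
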